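\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact time scales for wave function localization in a multiple quantum well structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motion of a particle among $N$ identical quantum wells is analysed with the full Schr\"odinger equation, for thick or high barriers. A wave function that starts in one well can localize completely in just one other well, the mirror image of the first. It does so for every $N$, including all those for which the tight binding model forbids it. Up to an explicit prefactor, the waiting time grows as the $\kappa$th power of the two-well tunneling time, where $\kappa$ is an integer given in closed form by the prime factors of the number of wells (shifted by at most one) and by the position of the initial well. Matching upper and lower bounds are proved.
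\end{abstract}

\maketitle

A particle prepared in one well of a heterostructure tunnels to the other wells at a pace set by the barriers. For two wells, the resulting coherent oscillations have been observed \cite{Leo}. Bagga and Venugopalan \cite{BV} studied two and four wells numerically and outlined the case of six. They found that a localized wave function hops among the wells at times that grow with the barrier height, and they proposed this as a way to steer electrons. Their work raises two questions. In which wells can the localization be complete? How does the waiting time depend on the barriers and on the number of wells? We answer both for any number of identical wells with opaque barriers.

Earlier results concern mainly the nearest neighbour chain, which describes such a structure to leading order in the tunneling amplitude \cite{BS,Song}. One speaks of pretty good state transfer when the transfer probability comes arbitrarily close to one. Godsil, Kirkland, Severini and Smith \cite{GKSS} proved that this happens between the ends of a uniform chain of $N$ sites exactly when $N+1$ is a prime, twice a prime or a power of two. Coutinho, Guo and van Bommel \cite{CGvB} and van Bommel \cite{vB} settled the inner sites. For the Laplacian chain, Banchi, Coutinho, Godsil and Severini \cite{BCGS} showed that transfer between the ends occurs exactly when $N$ is a power of two. Other lengths can be reached by engineering the couplings \cite{CDEL} or by adding a transcendental potential at the ends \cite{KLY}, and Kirkland and van Bommel \cite{KvB} estimated the transfer time when the end potential is strong. We use Kronecker's theorem in the way introduced for such chains in Refs.~\onlinecite{GKSS,VZ,BCGS}. The idea that small corrections to a spectrum create longer time scales is familiar from revivals and superrevivals \cite{Robinett,VA}.

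The simplest example is the double well. Its two levels are split by about $2|J|$, where $J$ is the hopping energy, and the particle crosses over in a time $\pi/2|J|$. The nearest neighbour chain also has the single time scale $1/|J|$. For most $N$ its levels obey integer relations that prevent the phases from ever lining up as complete transfer requires. We shall see that the true levels break these relations, but only at a definite order in the tunneling amplitude, which can be arbitrarily high. That order fixes the waiting time.

In this paper $\hbar=2m^*=1$ and the wells have unit width. The Hamiltonian $H$ has the same bounded potential $U$ in each of $N\ge2$ wells, with $U$ symmetric about the centre of the well. Elsewhere the potential equals $V$. The barriers have width $b$, and hard walls stand at a distance $\sigma b$ beyond the outer wells, with $0\le\sigma\le\infty$ fixed. Thus $\sigma=0$ is a box divided into equal wells, $\sigma=\frac12$ is a box holding $N$ full periods, and $\sigma=\infty$ is a stack embedded in barrier material. Let $\phi$ be a normalized bound state of one isolated well, with energy $E_*$, and put
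\begin{equation}
q=\sqrt{V-E_*},\qquad \epsilon=e^{-qb},\qquad \gamma=|2\sigma-1| .
\end{equation}
Let $\phi_a$ be the copy of $\phi$ in well $a$, restricted to the region between the walls. The mirror image of well $a$ is $\bar a=N+1-a$. We study the squared correlation functions
\begin{equation}
P_{ac}(t)=|\langle\phi_c|e^{-iHt}|\phi_a\rangle|^2 .
\end{equation}

Two limits are treated together. In the \emph{thick} limit $b\to\infty$, with $U$, $V$ and $\phi$ arbitrary but fixed. In the \emph{high} limit $V\to\infty$, with $U=0$, $b$ fixed and $\phi$ the ground state. The symbols $O$, $o$ and $\to$ refer to the chosen limit at fixed $N$. We write $\simeq$ when a ratio tends to one and $\asymp$ when it stays between two positive constants. The hopping energy, defined in Eq.~(\ref{W}), is a constant times $\epsilon$ in the thick limit, and $|J|\simeq4\pi^2\epsilon/q$ in the high limit. The time scales of the problem are
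\begin{equation}
\tau_d=\frac{1}{|J|\rho^{\,d-1}},\qquad
\rho=\begin{cases}
b\epsilon & \text{thick, } \gamma=0 \text{ or } \gamma\ge1,\\
\epsilon^\gamma & \text{thick, } 0<\gamma<1,\\
\epsilon+\epsilon^\gamma & \text{high, } \gamma>0,\\
\epsilon/q & \text{high, } \gamma=0,
\end{cases}
\end{equation}
where $\epsilon^\infty=0$. Since $\rho\to0$, we have $\tau_1\ll\tau_2\ll\cdots$.

Let $s=1,0,-1$ according as $\sigma>\frac12$, $\sigma=\frac12$ or $\sigma<\frac12$. We call every well \emph{resonant}, except the two end wells when $s=-1$. For resonant wells define
\begin{equation}
n=N+s,\quad \xi_a=a-\frac{1-s}{2},\quad \theta_j=\frac{\pi j}{n},\quad
v_j(a)=\sqrt{\frac{2-\delta_{jn}}{n}}\,\sin(\xi_a\theta_j).
\end{equation}
Here $1\le j\le n-1$ if $s=\pm1$, and $1\le j\le n$ if $s=0$. The matrix $v_j(a)$ is a discrete sine transform and is orthogonal. Finally put
\begin{equation}
\mathcal P_d(a,c)=\sup_{\alpha_1,\dots,\alpha_d\in\mathbb R}
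\Big|\sum_j v_j(a)v_j(c)\exp\Big(-i\sum_{m=1}^d\alpha_m\cos m\theta_j\Big)\Big|^2 ,
\label{plateau}
\end{equation}
so that $\mathcal P_0(a,c)=\delta_{ac}$. These numbers do not depend on the shape of the wells. Our results are the following, where $a$ and $c$ are resonant wells.

(i) \emph{The best localization achieved so far rises in steps.} For $0\le d\le n-1$, uniformly in $t\ge0$,
\begin{equation}
P_{ac}(t)\le\mathcal P_d(a,c)+O(t/\tau_{d+1})+o(1).
\label{upper}
\end{equation}
For $1\le d\le n-1$ and $\delta>0$ there is a constant $C$ such that, for all sufficiently opaque barriers, $P_{ac}(t)\ge\mathcal P_d(a,c)-\delta$ at some time $t\le C\tau_d$.

(ii) \emph{Only the mirror well can be filled.} We have
\begin{equation}
\sup_{t\ge0}P_{ac}(t)\to\mathcal P_{n-1}(a,c)=\Big(\sum_j|v_j(a)v_j(c)|\Big)^2 ,
\label{ceiling}
\end{equation}
and this equals one exactly when $c=a$ or $c=\bar a$.

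(iii) \emph{The waiting time has an exact exponent.} This is the main result. Let $a\ne\bar a$, and let $r\ge3$ be the denominator of $\xi_a/n$ in lowest terms. Let $n_o$ be the largest odd divisor of $n$, and let $p$ be the least odd prime factor of $r$ when there is one. Define
\begin{equation}
\kappa=\begin{cases}
n_o & \text{if } 4\mid r,\\
n_o/p & \text{if } 4\nmid r \text{ and } s=\pm1,\\
2n_o/p & \text{if } 4\nmid r \text{ and } s=0 .
\end{cases}
\label{kappa}
\end{equation}
Then $\mathcal P_d(a,\bar a)=1$ if and only if $d\ge\kappa$. For each fixed $\delta$ with $0<\delta<1-\mathcal P_{\kappa-1}(a,\bar a)$, the first time $T$ at which $P_{a\bar a}\ge1-\delta$ satisfies
\begin{equation}
T\asymp\tau_\kappa .
\label{main}
\end{equation}
For $\sigma=0$ or $\sigma\ge1$, for instance, $T\asymp b^{1-\kappa}e^{\kappa qb}$ as the width grows, and $T\asymp\sqrt V e^{\kappa b\sqrt V}$ as the height grows.

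(iv) \emph{Nonresonant end wells exchange the particle with each other.} Let $\sigma<\frac12$, with $\sigma>0$ in the thick limit. Then, uniformly in $t$, $P_{1N}(t)=\sin^2(\Delta t/2)+o(1)$ with $\Delta\simeq2/\tau_{N-1}$, and $P_{1c}(t)=o(1)$ for every inner well $c$.

(v) \emph{Mirror transfer does not need opaque barriers.} Let $U=0$, $\sigma<\infty$ and $b>0$. For all $V>0$ outside a countable set, every superposition of the $N$ lowest eigenfunctions comes arbitrarily close to its mirror image, up to a phase.

The first step, $\mathcal P_1$, is the nearest neighbour chain, and the classifications of Refs.~\onlinecite{GKSS,CGvB,vB,BCGS} list cases in which $\kappa=1$. Where they find that transfer is impossible, Eqs.~(\ref{kappa}) and (\ref{main}) show that it takes place in the actual structure and give its time scale. Statements (iv) and (v) complete the picture. They are continuum counterparts of the lattice results in Refs.~\onlinecite{KvB} and \onlinecite{KLY}.

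We begin the derivation with an exact quantization condition, using the transfer matrix method for finite periodic potentials \cite{Sprung}. Put $k=\sqrt{V-E}$. Outside the wells write $\psi=Be^{kx}+Ae^{-kx}$, with $x$ measured from the point at which $(B,A)$ is specified. The matrix that carries $(B,A)$ across one well has determinant one. Reflection exchanges $A$ and $B$ and inverts this matrix, which forces the form
\begin{equation}
W=\begin{pmatrix}f&-g\\ g&h\end{pmatrix},\qquad fh+g^2=1;\qquad\text{we set}\quad J=\frac{\epsilon}{f'(E_*)} .
\label{W}
\end{equation}
The entries are real analytic in $E<V$. The entry $f$ is the Jost function, which has a simple zero at the bound state $E_*$. Hence $g(E_*)=\pm1$. Replacing $W$ by $-W$ only alternates the signs of the $\phi_a$, so we take $g(E_*)=1$. For $U=0$ and $\omega=\sqrt E$,
\begin{equation}
f,\,h=\cos\omega\pm\frac12\Big(\frac k\omega-\frac\omega k\Big)\sin\omega,\qquad
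g=\frac12\Big(\frac k\omega+\frac\omega k\Big)\sin\omega .
\label{rect}
\end{equation}
From the middle of one barrier to the middle of the next, the matrix is
\begin{equation}
M=\begin{pmatrix}F&-g\\ g&G\end{pmatrix},\qquad F=e^{kb}f,\qquad G=e^{-kb}h .
\end{equation}
With $\chi=e^{-(2\sigma-1)kb}$, the boundary conditions make $E$ an eigenvalue exactly when
\begin{equation}
(1,\chi)\,M^N\,(1,-\chi)^T=0 .
\label{secular}
\end{equation}
Write $F+G=z+z^{-1}$ with $z=e^{i\vartheta}$. Then $M^N\sin\vartheta=M\sin N\vartheta-\sin(N-1)\vartheta$. For $z^2\ne1$, Eq.~(\ref{secular}) therefore reads
\[
\sin(N+1)\vartheta+[2\chi g-(1+\chi^2)G]\sin N\vartheta+\chi^2\sin(N-1)\vartheta=0 .
\]
Put $\eta=e^{-\gamma kb}$ and $\beta=2\eta g-(1+\eta^2)G$. For $s=\pm1$ we have $\chi=\eta^s$, and the last equation becomes
\begin{equation}
z^{2n}=\left(\frac{1+\beta z+\eta^2z^2}{1+\beta z^{-1}+\eta^2z^{-2}}\right)^{s}.
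\label{quant}
\end{equation}
For $s=0$, Eq.~(\ref{secular}) factors as $(F-G+2g)\sin N\vartheta/\sin\vartheta=0$, so the solutions of Eq.~(\ref{quant}) with $z^2\ne1$ are again eigenvalues. The value $z=-1$ gives one more whenever $G$ is near $0$ and $g$ is near $1$. Indeed, $(F-G)^2=(F+G)^2-4+4g^2=4g^2$ and $F-G=-2-2G$ then force $F-G=-2g$. This structure of the spectrum for $s=0$ is due to Ren \cite{Ren}.

Next we expand the levels in harmonics of $\theta_j$ and find the leading term of every harmonic. Set
\[
E=E_*+Jy/\rho,\qquad D(y)=\rho\,(F+G).
\]
There are three cases, and the limits below are uniform on compact sets of complex $y$.

(a) In the thick limit with $\gamma=0$ or $\gamma\ge1$, we have $b(k-q)\to\lambda y$ with $\lambda=-1/[2qf'(E_*)]\ne0$. Hence $D\to ye^{\lambda y}$. If $\gamma\ge1$, then $\eta/\rho$ and $\beta/\rho$ tend to zero.

(b) In the thick limit with $0<\gamma<1$, and in the high limit with $\gamma>0$, both $E-E_*$ and $b(k-q)$ tend to zero, and $D\to y$. Let $\mu=\lim\epsilon^\gamma/\rho$. Then
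\begin{equation}
\frac\eta\rho\to\mu,\quad g\to1+(1-\mu)y,\quad \frac G\rho\to-(1-\mu)[2+(1-\mu)y],\quad
\frac\beta\rho\to2+(1-\mu^2)y .
\label{caseb}
\end{equation}
In the thick limit this is immediate, with $\mu=1$. In the high limit, $E_*\to\pi^2$ and Eq.~(\ref{rect}) gives $f/q\to\sin\omega/2\omega$ locally uniformly in $E$. So $f'(E_*)\simeq-q/4\pi^2$ and $(\rho/\epsilon)f\to y$. Equation (\ref{caseb}) follows from $\epsilon/\rho\to1-\mu$, $g=1+f+o(1)$ and $h=-2-f+o(1)$.

(c) In the high limit with $\gamma=0$, the same estimate of $f$ gives $D\to\sin\omega/2\omega$ with $\omega^2=\pi^2(1-4y)$.

In each case the limit of $D$ vanishes at $y=0$ and has slope one there. Now treat $u$ and $u'$ as independent complex variables and consider the system
\begin{equation}
D(y)=ue^{w}+u'e^{-w},\qquad
w=\frac{s}{2n}\log\frac{\Pi(y,ue^w)}{\Pi(y,u'e^{-w})},
\label{system}
\end{equation}
where $\Pi(y,Z)=1+(\beta/\rho)Z+(\eta/\rho)^2Z^2$. For $s=0$ the second equation means $w=0$. Write the first equation as $y=y-D(y)+ue^w+u'e^{-w}$, so that the system is a fixed point problem for $(y,w)$. The limiting map and its derivative in $(y,w)$ vanish when all four variables do. It therefore contracts a small bidisc into a strictly smaller one for $|u|,|u'|\le u_0$, with some $u_0>0$. By uniform convergence the same is true, with the same radii, for all sufficiently opaque barriers. The solution $y(u,u')$, $w(u,u')$ is thus unique in that bidisc, analytic and uniformly bounded, and it converges uniformly to the solution of the limiting system.

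Uniqueness shows that $y$ is symmetric and $w$ antisymmetric in $(u,u')$, and that both have real Taylor coefficients. Take $u=\rho e^{i\theta_j}$ and $u'=\rho e^{-i\theta_j}$. Then $y$ is real, $y$ and $w$ tend to zero, and $z=e^{i\theta_j+w}$ solves Eq.~(\ref{quant}). Moreover $G\to0$, $F\to2\cos\theta_j$ and $g\to1$. We obtain distinct eigenvalues $E_j$, one for each $j$, which we call the band levels. Inserting the Taylor series $y=\sum y_{il}u^iu'^{\,l}$ gives
\begin{equation}
E_j=e_0+\sum_{m\ge1}e_m\cos m\theta_j,\qquad
e_m=2J\rho^{m-1}\sum_{l\ge0}y_{m+l,l}\,\rho^{2l}.
\end{equation}
Cauchy's estimate $y_{il}=O(u_0^{-i-l})$ now yields
\begin{equation}
e_m=2J\rho^{m-1}[Y_m+o(1)],\qquad \sum_{m>d}|e_m|=O(1/\tau_{d+1}),
\label{harm}
\end{equation}
where $Y_m$ is the coefficient of $u^m$ in the limit of $y(u,0)$.

These coefficients follow from Lagrange inversion. In case (a) the limiting equation at $u'=0$ is $ye^{\lambda y}=u$. In case (b) we have $ue^w=y$, and Eq.~(\ref{caseb}) gives $\Pi(y,y)\to(1+y)^2$, so that $y=u(1+y)^{s/n}$. In case (c) the equation is $\sin\omega=2u\omega$, or $x=-2u(\pi+x)x/\sin x$ with $\omega=\pi+x$. Hence
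\begin{equation}
Y_m=\begin{cases}
(-m\lambda)^{m-1}/m! & \text{(a)},\\[1mm]
\dfrac1m\dbinom{sm/n}{m-1} & \text{(b)},\\[3mm]
\dfrac{(-2)^{m-1}}{\pi^2m}\,[x^{m-1}]\,(\pi+x)^{m+1}\Big(\dfrac{x}{\sin x}\Big)^m & \text{(c)},
\end{cases}
\end{equation}
where $[x^{m-1}]$ extracts a Taylor coefficient. None of these vanishes for $1\le m\le n-1$. In (b) this is because $m/n$ is not an integer, and in (c) because $x/\sin x$ has nonnegative Taylor coefficients. Therefore
\begin{equation}
|e_m|\asymp1/\tau_m,\qquad 1\le m\le n-1 .
\label{size}
\end{equation}

We also need the eigenfunctions. Any normalized eigenfunction with $E-E_*\to0$ lies within $o(1)$ of the span of the $\phi_a$. In the thick limit, $|\psi|$ is bounded in each barrier by the sum of the exponentials that decay from its two edge values. Along a subsequence, $\psi$ thus converges near each well to a decaying solution at energy $E_*$, which is a multiple of $\phi$, and dominated convergence gives convergence in norm. (For $\sigma=0$ the wall makes this multiple zero in the end wells.) In the high limit, $\int|\psi'|^2+V\int_{\rm barriers}|\psi|^2$ is bounded. Every limit of $\psi$ then vanishes outside the wells and is a multiple of $\sin\pi x$ in each of them, and the same holds for $\phi$.

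In either limit, the coefficient of $\phi_a$ can be read off from $\psi'$ at the left edge of well $a$, because $\phi'$ stays away from zero there. This derivative is proportional to $B_{a-1}-e^{-kb}A_{a-1}$, where $(B_a,A_a)^T=M^a(B_0,A_0)^T$. After rescaling, $(B_0,A_0)$ tends to $(1,0)$, $(1,-1)$ or $(0,-1)$ for $s=1,0,-1$. At $E_j$ the recursion tends to $A_a=B_{a-1}$, $B_a=2\cos\theta_j\,B_{a-1}-A_{a-1}$, whose solution is $B_{a-1}\propto\sin(\xi_a\theta_j)$. The eigenfunction of $E_j$ is therefore $\sum_av_j(a)\phi_a+o(1)$, the sum running over resonant wells. Since $v$ is orthogonal and the evolution is unitary,
\begin{equation}
P_{ac}(t)=\Big|\sum_jv_j(a)v_j(c)\,e^{-iE_jt}\Big|^2+o(1)
\label{dyn}
\end{equation}
uniformly for all $t$. The error does not grow with time because the $E_j$ are exact.

We can now prove (i). Equation (\ref{upper}) follows from Eqs.~(\ref{harm}) and (\ref{dyn}) on dropping the harmonics above $d$. For the lower bound, choose $\alpha_1,\dots,\alpha_d$ that nearly attain the supremum in Eq.~(\ref{plateau}), and fix a small $\delta'>0$. A linear flow on a torus is almost periodic. So there is a length $\Lambda$, independent of the barriers, such that for each $m\le d$ every interval of length $\Lambda$ contains an $\alpha$ with $(\alpha-\alpha_m)\cos m\theta_j$ within $\delta'$ of $2\pi\mathbb Z$ for all $j$. Start from $t=0$. For $m=d,d-1,\dots,1$ in turn, increase $t$ by at most $\Lambda/|e_m|$ until $te_m$ is such an $\alpha$. By Eq.~(\ref{size}), the later increases change $te_m$ only by $O(\rho)$. The final time is $O(\tau_d)$, so the harmonics above $d$ also contribute only $O(\rho)$. Apart from a common phase, all phases in Eq.~(\ref{dyn}) are then within $d\delta'+O(\rho)$ of the chosen ones. This proves (i).

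For (ii) and (iii) we use Kronecker's theorem in the following form \cite{Cassels}. A real vector $\zeta$ can be approximated arbitrarily well, modulo $2\pi$, by real combinations of given vectors if and only if $l\cdot\zeta\in2\pi\mathbb Z$ for every integer vector $l$ orthogonal to all of them. Call an integer vector $(l_j)$ a \emph{$d$-relation} if
\begin{equation}
\sum_jl_j\cos m\theta_j=0\qquad\text{for } m=0,1,\dots,d .
\end{equation}
Associate with it the even function $L$ of period $2n$ on the integers that has $L(0)=0$, $L(j)=l_j$ for $0<j<n$, and $L(n)=2l_n$. (Take $l_n=0$ if $s=\pm1$.) Its Fourier transform is
\[
\hat L(m)=\sum_{j\bmod2n}L(j)e^{i\pi mj/n}=2\sum_jl_j\cos m\theta_j .
\]
For an $(n-1)$-relation only $\hat L(n)$ can be nonzero. Then $L$ is a multiple of $(-1)^j$, and $L(0)=0$ makes it vanish. So at $d=n-1$ all relative phases can be approached. Together with (i) and the triangle inequality in Eq.~(\ref{dyn}), this gives Eq.~(\ref{ceiling}). By the Cauchy--Schwarz inequality, the limit is one exactly when $|v_j(a)|=|v_j(c)|$ for all $j$. The case $j=1$ forces $c=a$ or $c=\bar a$, and conversely $v_j(\bar a)=(-1)^{j+1}v_j(a)$. This proves (ii).

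For (iii), note that $v_j(a)=0$ exactly when $r\mid j$. Thus $\mathcal P_d(a,\bar a)=1$ exactly when the phases with $r\nmid j$ can approach $j\pi$ plus a constant. By Kronecker's theorem, this fails exactly when there is a $d$-relation with $l_j=0$ for $r\mid j$ and with $\sum_{j\text{ odd}}l_j$ odd. Call $L$ an \emph{obstruction} if it has zero mean, vanishes on the multiples of $r$, and has $\sum_{j\text{ odd}}l_j$ odd.

The remaining conditions of a $d$-relation have a simple meaning. The number $\hat L(m)$ is the value of an integer polynomial at a root of unity of order $2n/\gcd(m,2n)$. Cyclotomic polynomials are irreducible, so $\hat L(m)=0$ if and only if $\hat L(\gcd(m,2n))=0$. Hence $\hat L$ vanishes at $1,\dots,d$ exactly when the Fourier expansion of $L$ contains only roots of unity of order less than $2n/d$. Put $\Omega=2n/\kappa$. It suffices to show that \emph{some obstruction has all its orders at most $\Omega$, and none has all its orders less than $\Omega$.} Write $2n=Qn_o$, where $Q$ is a power of two. The three lines of Eq.~(\ref{kappa}) give $\Omega=Q$, $Qp$ and $p$, since $n$ is odd in the third.

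We first construct the obstructions. Let $I$ be the indicator function of the multiples of $\Omega$. In the first two cases take
\begin{equation}
L(j)=I(j-1)+I(j+1)-I(j-2)-I(j+2).
\label{obs}
\end{equation}
The choice of the residues $1$ and $2$ follows the nearest neighbour relations of Refs.~\onlinecite{vB,BCGS}. This $L$ is an even function with zero mean, and $L(n)$ is an even integer. It vanishes on the multiples of $r$ because $\gcd(r,\Omega)\ge3$. It has period $\Omega$, and $\sum_{j\text{ odd}}l_j=\kappa$ is odd. In the third case $2p\mid r$, and we take
\begin{equation}
L(j)=2(-1)^j+I(j-1)+I(j+1)-2I(j).
\end{equation}
This has zero mean, contains only the orders $2$ and $p$, and vanishes on the multiples of $2p$. Also $L(n)=-4$, and $\sum_{j\text{ odd}}l_j=-n$ is odd.

Conversely, let $L$ have zero mean, vanish on the multiples of $r$, and contain only orders less than $\Omega$. Since $\sum_jl_j=0$, it is enough to show that the sum over odd $j$ or the sum over even $j$ is even.

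In the first case no order is divisible by $Q$, so $L$ has period $n$. Hence $l_n=0$ and $l_j=l_{n-j}$. Here $n$ is even, so $j$ and $n-j$ have the same parity. The unpaired term $l_{n/2}$ is even because $\sum_jl_j=0$. Both sums are therefore even.

In the second case $r\mid n$, so the function $L(j)-L(j+n)$ vanishes on the multiples of $r$. It contains only orders $Q\nu$ with $\nu$ odd and $\nu<p$. Each such $\nu$ is coprime to $r$, so the function has a period $Q\nu'$ with $\nu'$ coprime to $r$. It then vanishes on the multiples of $\gcd(r,Q\nu')$, which is $1$ or $2$. Thus $l_j=l_{n-j}$ for all even $j$. If $n$ is odd, the two sums are equal, and so both are zero. If $n$ is even, the even indices pair off, except for $j=n/2$ when $4\mid n$. In that event $r\mid n/2$, so $l_{n/2}=0$. The sum over even $j$ is again even.

In the third case all orders divide $2n$ and are less than $p$, so $L$ has a period $2\nu'$ with $\nu'$ coprime to $r$. It vanishes on the multiples of $\gcd(r,2\nu')=2$, and the sum over even $j$ is zero.

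We have shown that $\mathcal P_d(a,\bar a)=1$ exactly for $d\ge\kappa$. The lower bound of (i) with $d=\kappa$ gives $T=O(\tau_\kappa)$. Equation (\ref{upper}) with $d=\kappa-1$ shows that $T/\tau_\kappa$ stays away from zero. This proves (iii).

Statement (iv) falls under case (b), with $\chi=1/\eta$. Put $R=\eta F+g$, $S=\eta g-G$ and $K=M^{N-2}$. Equation (\ref{secular}) is then $(R,-S)K(R,S)^T=0$. Since $K_{21}=-K_{12}$ and $\det K=1$, multiplying by $K_{11}$ turns it into $(K_{11}R+K_{12}S)^2=S^2$, that is,
\begin{equation}
R+\frac{K_{12}}{K_{11}}S=\pm\frac{S}{K_{11}} .
\end{equation}
By Eq.~(\ref{caseb}), $R\to1+y$, $S/\rho\to2-\mu+(1-\mu)y$ and $\rho M\to{\rm diag}(y,0)$. Near $y=-1$ the left side therefore tends to $1+y$, together with its derivative. The right side is $\pm\rho^{N-1}$ times a function whose limit at $y=-1$ is $(-1)^N$. Each sign gives a real root $y_\pm\to-1$, and $|y_+-y_-|\simeq2\rho^{N-1}$. The two levels $E_\pm$ are thus split by $\Delta\simeq2|J|\rho^{N-2}$. Their eigenfunctions lie near the span of the $\phi_a$, are orthogonal to the $N-2$ band states and to each other, and have definite parity. They must therefore be $(\phi_1\pm\phi_N)/\sqrt2+o(1)$ in some order, which gives (iv).

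For (v), the $N$ lowest levels are simple and hence analytic in $V>0$. For large $V$ they are the levels constructed above, because exactly $N$ levels tend to the lowest value $\pi^2$ of the decoupled wells. Take a nontrivial integer combination of them whose coefficients add up to zero. We claim that it is nonzero for large $V$. If $s\ge0$, there is a least $m\le n-1$ with $\sum_jl_j\cos m\theta_j\ne0$, and by Eqs.~(\ref{harm}) and (\ref{size}) the combination has modulus $\asymp1/\tau_m$. If $s=-1$ and the coefficients of $E_\pm$ have a nonzero sum, the modulus is $\asymp|J|/\rho$. Otherwise these two levels contribute a multiple of $\Delta$. This is either the only contribution, and nonzero, or it is dominated by a band contribution of order $1/\tau_m$ with $m\le N-2$. Each combination is thus a nonzero analytic function of $V$ and has countably many zeros at most. Outside the union of these zero sets, Kronecker's theorem lets the phases approach the parities of the eigenfunctions, up to a common factor. This proves (v).

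To illustrate the results, consider the numbers of wells discussed in Ref.~\onlinecite{BV}. Take $\sigma=\frac12$, high barriers and a particle that starts in the first well, so that $T\asymp(\sqrt Ve^{b\sqrt V})^\kappa$. For two wells $\kappa=1$. For four wells $\kappa=1$ again, but by Eq.~(\ref{ceiling}) the largest probability ever reached in the second or third well tends to $(3+2\sqrt2)/8\approx0.73$. For six wells $\kappa=3$. Here Eq.~(\ref{obs}) singles out the combination
\begin{equation}
E_1-2E_2+E_3+E_5-E_6=3e_3+O(1/\tau_4),
\end{equation}
from which the first two harmonics cancel.

The size of the shortfall at earlier times can also be bounded. At any point of the supremum in Eq.~(\ref{plateau}), the modulus of the mirror amplitude is $\sum_jv_j(a)^2\cos\varphi_j$ with phase errors $|\varphi_j|\le\pi$. An obstruction that is a $d$-relation forces $|\sum_jl_j\varphi_j|\ge\pi$. From $1-\cos\varphi\ge2\varphi^2/\pi^2$ and the Cauchy--Schwarz inequality,
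\begin{equation}
\sqrt{\mathcal P_d(a,\bar a)}\le1-2\Big(\sum_{r\nmid j}\frac{l_j^2}{v_j(a)^2}\Big)^{-1}.
\end{equation}
For six wells the sum is $108$. The probability in the last well thus stays below $0.964$ for $t\ll\tau_3$, and it comes as close to one as desired at times of order $\tau_3$. Table~\ref{tab} lists further exponents.

In conclusion, a wave function localized in one of $N$ identical wells with opaque barriers relocalizes in the mirror well for every $N$, and cannot fill any third well. For resonant wells the order of the waiting time is given exactly by Eqs.~(\ref{kappa}) and (\ref{main}). The barrier height and width set the base of this law, while the number of wells, the starting well and the position of the walls set its exponent. The results hold at fixed $N$. We have not estimated how the constants grow with $N$ or $1/\delta$, and the threshold $1-\mathcal P_{\kappa-1}$ depends on $N$. We have also assumed coherent motion and identical wells. Imperfections of the potential much smaller than $1/\tau_\kappa$ do not affect the transfer, but this becomes a severe demand when $\kappa$ is large. Equation (\ref{kappa}) tells which structures avoid it.

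\begin{table}[h]
\caption{The index $d$ for which the time of transfer to the mirror well is of order $\tau_d$. The first three rows are values of $\kappa$ from Eq.~(\ref{kappa}). The last row is statement (iv).}
\label{tab}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
Number of wells $N$ & 2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
$\sigma>\frac12$, first well & 1&1&1&1&1&1&3&1&1&3&1&1&5&1\\ \hline
$\sigma=\frac12$, first well & 1&2&1&2&3&2&1&6&5&2&3&2&7&10\\ \hline
$\sigma<\frac12$, second well & --&--&1&1&1&1&1&1&3&1&1&3&1&1\\ \hline
$\sigma<\frac12$, first well & 1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
\end{tabular}
\end{table}

\end{document}
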